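# The Koszul property for spaces of quadrics of codimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Koszul property of commutative quadratic algebras $R$ is understood when $\dim R_2\le 3$. We settle the case $\dim R_2=4$ in every embedding dimension at least five, in characteristic different from two. Exactly two new obstructions appear, both in five variables. For arbitrary $c=\dim R_2$, we show that Koszulness is decided by a quotient in at most $c^2$ variables, and we give a numerical sufficient condition for it.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $R$ is a commutative standard graded $k$-algebra defined by quadrics. Put $n=\dim R_1$ and $c=\dim R_2$. A *linear quotient* of $R$ is a quotient by an ideal generated by linear forms.

Call $R$ *concise* if no nonzero linear form annihilates $R_1$, that is, if $R$ is not a trivial fiber extension. Factoring out such forms changes neither Koszulness nor $R_j$ for $j\ge2$.

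### Previous results

The following combines work of Backelin [B], Backelin–Fröberg [BF], Conca [C2, Theorem 1.1] and D'Alì [D, Theorem 3.1].

**Theorem 0.** *Let $\operatorname{char}k\ne2$, and let $R$ be concise with $c\le3$. Then $R$ is non-Koszul if and only if it is isomorphic to the quotient of $k[x,y,z]$ by one of*
$$(y^2+xy,\ xy+z^2,\ xz),\qquad (y^2,\ xy+z^2,\ xz),\qquad (y^2,\ xy+yz+z^2,\ xz).$$
*These* exceptional *algebras have Hilbert function $1,3,3,1,1,\dots$. If $R$ is Artinian, $c=3$ and $n\ge4$, then $R_3=0$.*

Ahangari Maleki and Şega [AS] characterized Koszulness for $c\le3$ over every field, and showed that in this range it implies absolute Koszulness. For larger $c$, a generic algebra with $n>c$ is Koszul [C1]. Zhang [Z] treats quadratic algebras whose relations all have large rank compared with their number. Roos [R] studied four-variable algebras by computer.

### New results

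Let $\mathfrak a=(u,v)(y,z,u,v)$ in $k[x,y,z,u,v]$, and define
$$B_1=k[x,y,z,u,v]/\big(\mathfrak a+(xy,\ xz,\ xu-y^2,\ xv-z^2)\big),$$
$$B_2=k[x,y,z,u,v]/\big(\mathfrak a+(xy,\ xz-y^2,\ xu-yz,\ xv-z^2)\big).$$

**Theorem A.** *Let $\operatorname{char}k\neq2$, and let $R$ be concise with $c=4$ and $n\ge5$. Then $R$ is non-Koszul if and only if*

* *(a) $R$ has an exceptional linear quotient, or*
* *(b) $R$ is isomorphic to $B_1$ or $B_2$.*

*In both cases the Hilbert function is $1,n,4,1,1,\dots$. In particular, $R$ is Koszul if it is Artinian or if $\dim R_3\ne1$.*

*Case (a) occurs for every $n\ge5$. The algebras $B_1$ and $B_2$ are not isomorphic, and all their proper linear quotients are Koszul.*

The next two theorems hold for every $c$ and in every characteristic.

**Theorem B.** *There is a linear quotient $A$ of $R$ with $\dim A_1\le c^2$ and $A_j=R_j$ for $j\ge3$, such that $R$ is Koszul if and only if $A$ is Koszul.*

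**Theorem C.** *If $\dim A_1\ge2\dim A_2$ for every linear quotient $A$ of $R$, then $R$ is Koszul and $R_3=0$.*

For $c=4$ and $n=3$ the algebra is defined by two quadrics and is Koszul. So for $c=4$ the only embedding dimension not covered is $n=4$, the range of Roos's computations. We do not classify that case.

Our method is to turn Koszulness into the injectivity of matrices over the quadratic dual, and to test injectivity on small modules. One-dimensional test modules are the null-square linear forms of [C1, C2, D].

## 2. Reduction to the injectivity of matrices

Let $V=R_1^*$ and let $S^2V\subset V\otimes V$ be the symmetric tensors. The algebra $R$ is determined by the space $W=R_2^*\subset S^2V$ of symmetric bilinear forms on $R_1$.

For $w\in W$ and $\ell\in R_1$ write $w(\ell)=w(\ell,-)\in V$. The *rank* of $\ell$ is $\dim W(\ell)=\dim \ell R_1$. The *support* $\operatorname{supp}N$ of $N\subset W$ is the span of all $N(\ell)$. It is the smallest $X$ with $N\subset S^2X$. Thus $R$ is concise exactly when $\operatorname{supp}W=V$.

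For a subspace $X\subset V$, put
$$W_X=W\cap S^2X,\qquad J_X=(X^\perp)\subset R,\qquad R_X=R/J_X .$$
The $R_X$ are the linear quotients of $R$, and $R_X$ corresponds to the pair $(X,W_X)$.

Let $U=T(V)/(W)$ be the quadratic dual. It is a connected graded Hopf algebra, with $V$ primitive and odd. By [MM, Theorem 4.4], **$U$ is free over the subalgebra generated by any subspace of $V$.**

Choose dual bases $r_i$ of $R_1$ and $v_i$ of $V$. For a graded $R$-module $M$, let $K(M)$ be the complex with terms $M_j^*\otimes U$ and differential
$$\varphi\otimes e\longmapsto\sum_i\varphi(r_i\,\cdot)\otimes v_ie .$$
One always has $H_1K(R)=0$. Moreover $R$ is Koszul if and only if $H_jK(R)=0$ for all $j\ge1$ [PP, Chapter 2, §3].

Call $X$ *reducing* if $H_jK(J_X)=0$ for all $j\ge2$. In particular, $X=0$ is reducing when $R$ is Koszul.

The differential $K(J_X)_2\to K(J_X)_1$ is left multiplication by a matrix $\mu_X$. Its columns are indexed by a basis $w$ of $W/W_X$, its rows by a basis $r$ of $X^\perp$, and its entries are $w(r)\in V$. If $R$ is concise, its rows are linearly independent over $k$. The entries of the combination of columns given by $w$ span a space of dimension
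$$\dim w(X^\perp)=\dim(X+\operatorname{supp}w)-\dim X.\tag{1}$$

An $a\times b$ matrix with entries in $V$ defines a map $E^b\to E^a$ for every left $U$-module $E$. We call the matrix *injective* if this map is injective for $E=U$.

**Lemma 1.** *If $X$ is reducing, then $R$ is Koszul if and only if $R_X$ is. If $\mu_X$ is injective, then $(J_X)_3=0$ and $X$ is reducing.*

*Proof.* Consider the exact sequence
$$0\to K(R_X)\to K(R)\to K(J_X)\to0.\tag{2}$$
If $X$ is reducing, it gives $H_1K(R_X)=0$ and $H_jK(R_X)\cong H_jK(R)$ for $j\ge2$.

Let $U'\subset U$ be the subalgebra generated by $X$. By freeness, $K(R_X)$ is a direct sum of copies of the complex $R_X^*\otimes U'$. Hence $W_X\otimes U'\to X\otimes U'\to U'$ is exact, which says that $U'=T(X)/(W_X)$. So $R_X^*\otimes U'$ is the complex that detects Koszulness of $R_X$, and the first claim follows.

The differential embeds $(J_X)_3^*\otimes1$ in the kernel of $\mu_X$. This gives the second claim. ∎

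**Lemma 2.** *A matrix $\mu$ with entries in $V$ that is injective on some nonzero $U$-module $E$ is injective.*

*Proof.* Let $\sigma$ act on $U_d$ by $(-1)^d$. On $E\otimes U$ set
$$v(e\otimes g)=ve\otimes\sigma g+e\otimes vg .$$
This is a $U$-module structure, because $W$ consists of symmetric tensors and $\sigma v=-v\sigma$.

Looking at the component of lowest $U$-degree shows that $\mu$ is injective on $E\otimes U$. Looking at the highest $U$-degree shows that, for $e\ne0$, the map $g\mapsto g(e\otimes1)$ embeds $U$ in $E\otimes U$. ∎

## 3. Proofs of Theorems B and C

**Proof of Theorem B.** We absorb quadrics of small rank, as in the construction of small subalgebras [AH]. Put $p=\lceil c/2\rceil$, start with $X=0$, and write $b=\dim W/W_X$.

As long as some $w\in W\setminus W_X$ has $\dim w(X^\perp)\le b+p-1$, replace $X$ by $X+\operatorname{supp}w$. Each step decreases $b$. By (1), the final $X$ satisfies
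$$\dim X\le\sum_{b=1}^c(b+p-1)\le c^2 .$$
By Lemma 1 it suffices to show that $\mu_X$ is injective. We may assume $b>0$.

For $\ell\in R_1$, let $\mu_X(\ell)$ be the scalar matrix obtained by evaluating the entries at $\ell$. For each $[w]\in\mathbb P(W/W_X)$, the condition $\mu_X(\ell)w=0$ has codimension at least $b+p$. So the $\ell$ with $\operatorname{rank}\mu_X(\ell)<b$ form a closed cone of codimension at least $p+1$.

Choose a subspace $P\subset R_1$ of dimension $p+1$ meeting this cone only in $0$. Since $c\le2p$, the $c$ bilinear equations $\ell m=0$ have a solution in $\mathbb P(P)\times\mathbb P(P)$. Then
$$v\longmapsto\begin{pmatrix}0&\ell(v)\\ m(v)&0\end{pmatrix}\tag{3}$$
defines a $U$-module on which $\mu_X$ is injective. Apply Lemma 2. ∎

**Proof of Theorem C.** The hypothesis says that $\dim\operatorname{supp}N\ge2\dim N$ for all $N\subset W$. For a finite-dimensional space $F$ and $Y\subset W\otimes F$, let $\partial Y\subset V\otimes F$ be the span of the contractions $y(\ell)$, with $y\in Y$ and $\ell\in R_1$. If $F$ is the smallest space with $Y\subset W\otimes F$, we claim that
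$$\dim\partial Y\ge2\dim Y\quad\text{and}\quad\dim\partial Y\ge2\dim F.\tag{4}$$

Choose a complete flag in $F$. The associated graded pieces of $Y$ are subspaces $N_i\subset W$, and those of $\partial Y$ contain $\operatorname{supp}N_i$. This gives the first inequality.

Next, $\dim\partial Y$ is the rank of the pairing
$$(Y\otimes R_1)\times(F^*\otimes R_1)\to k,\qquad(y\otimes\ell,\ \varphi\otimes m)\mapsto\varphi(y(\ell,m)).$$
This description is symmetric in $Y$ and $F^*$. So the second inequality is the first one applied to $F^*\hookrightarrow W\otimes Y^*$.

For a subspace $E\subset U_d$, let $\kappa(E)=\ker(V\otimes E\to U_{d+1})$. We prove $\dim\kappa(E)\le\dim E$ by induction on $d$. The case $d=0$ is clear.

Since $H_1K(R)=0$, we can lift $\kappa(E)$ isomorphically to a subspace $Y\subset W\otimes F$, with $F\subset U_{d-1}$ minimal. Multiplication maps $\partial Y$ into $E$, with kernel contained in $\kappa(F)$. By (4) and induction,
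$$\dim Y+\dim F\le\dim\partial Y\le\dim E+\dim F .$$
This completes the induction.

Finally, suppose a line $Y\subset W\otimes F$ lies in the kernel of $\mu_0$, with $F\subset U_d$ minimal. Then $\partial Y\subset\kappa(F)$, so $2\dim F\le\dim F$, which is absurd. Thus $\mu_0$ is injective, and Lemma 1 applies. ∎

## 4. Tools in characteristic different from two

From now on $\operatorname{char}k\ne2$. We write elements of $S^2V$ as quadrics, with $ab=(a\otimes b+b\otimes a)/2$. Pencils and nets are spaces of quadrics of dimension two and three. Points of $\operatorname{Proj}R$ correspond to nonzero squares in $W$, so $R$ is Artinian exactly when $W$ contains no such square.

### Clifford algebras as test modules

Let $\mathrm{Cl}(Y,f)$ be the Clifford algebra of a symmetric bilinear form $f$ on $Y$, with relations $v^2=f(v,v)$.

**Lemma 3.** *Let $\mu$ be a matrix with $b$ columns and entries in $Y\subset V$. Then $\mu$ is injective in each of the following cases.*

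* *(a) It is injective on $\mathrm{Cl}(Y,f)$ for some $f$ annihilating $W_Y$.*
* *(b) It is a single column whose entries span $Y$, and $S^2Y\not\subset W$.*
* *(c) There are nonzero $\ell,m\in Y^*$ with $W_Y(\ell,m)=0$ and $\operatorname{rank}\mu(\ell)=\operatorname{rank}\mu(m)=b$.*
* *(d) $R$ is Artinian, and there are nonzero $\ell,m\in R_1$ with $\ell m=0$ and $\operatorname{rank}\mu(\ell)+\operatorname{rank}\mu(m)\ge2b-1$.*

*Proof.* (a) Extend $f$ to a form on $V$ annihilating $W$. Then $\mathrm{Cl}(V,f)$ is a $U$-module, and it is free over $\mathrm{Cl}(Y,f)$. Apply Lemma 2.

(b) Choose a nonzero $f$ annihilating $W_Y$. Some $a\in Y$ has $f(a,a)\neq0$, and so is invertible in $\mathrm{Cl}(Y,f)$. Apply (a).

(c) Take $f(v,v)=\ell(v)m(v)$. If $\ell,m$ are independent, the only simple $\mathrm{Cl}(Y,f)$-module is (3). If they are proportional, the simple modules are one-dimensional and are given by nonzero multiples of $\ell$. Using a composition series, the rank of $\mu$ on $\mathrm{Cl}(Y,f)$ is at least
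$$2^{\dim Y-1}\big(\operatorname{rank}\mu(\ell)+\operatorname{rank}\mu(m)\big).\tag{5}$$
Apply (a).

(d) This is a variant of the theorem of Aubry and Lemaire [AL] on zero divisors. Let $C$ be the enveloping algebra of the graded Lie algebra $V\oplus S^2V/W$, concentrated in degrees 1 and 2. It is a quotient of $U$. It is also the generic Clifford algebra over $S=\operatorname{Sym}(S^2V/W)$, and is free of rank $2^n$ over $S$.

The Chevalley–Eilenberg complex computing $\operatorname{Ext}_C(k,k)$ is the Koszul complex on a basis of the quadrics defining $R$. Its homology is finite-dimensional because $R$ is Artinian. So the connected graded Noetherian algebra $C$ has finite global dimension.

Hence the graded right module $\mu(C^b)$ has a finite free resolution, and its $S$-rank is a multiple of $2^n$. By specialization and (5), with $Y=V$, this rank exceeds $2^n(b-1)$. It therefore equals $2^nb$, so $\mu$ is injective on $C$. Apply Lemma 2. ∎

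**Lemma 4.** *Let $x,a,b$ be a basis of $Y\subset V$, with $x^2\in W$ and $\dim W_Y\le2$. The matrix with rows $(x,0)$, $(0,x)$, $(a,b)$ is injective.*

*Proof.* Completing squares gives a basis $x,y,z$ of $Y$ in which $W_Y$ is contained in one of
$$\langle x^2,z^2\rangle,\quad\langle x^2,xy\rangle,\quad\langle x^2,yz\rangle,\quad\langle x^2,y^2+xz\rangle.\tag{6}$$
After row and column operations, $(a,b)=(y,z)$. Define $f$ by $f(y,y)=1$ and $f(x,z)=-1$, with all other values on pairs of basis vectors zero. It annihilates each space in (6).

Suppose $xe_1=xe_2=0$ and $ye_1+ze_2=0$ in $\mathrm{Cl}(Y,f)$. Multiplying the last equation by $x$ gives $e_2=0$. Then $e_1=0$, since $y$ is invertible. Apply Lemma 3(a). ∎

### Finding pairs with product zero

We use two standard facts.

**(F1)** In a linear space of two-column matrices of rank at most one, either all the matrices kill a common nonzero vector, or all their images lie in a common line.

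**(F2)** Let $Z$ be a variety of linear maps of rank at most $s$, and let $\phi\in Z$ have rank $s$. Every tangent vector to $Z$ at $\phi$ maps $\ker\phi$ into $\operatorname{im}\phi$.

The next argument is familiar from the theory of flat bilinear forms [Mo].

**Lemma 5.** *Let $0\ne N\subset S^2Y$ and let $\ell\in Y^*$ be general. Every $w\in N$ with $w(\ell)=0$ has rank less than $\dim N(\ell)$.*

*Proof.* By (F2), $\operatorname{supp}w\subset N(\ell)$. Also $\operatorname{supp}w\subset\ell^\perp$, whereas $N(\ell)\not\subset\ell^\perp$. ∎

A space of bilinear forms on $P\times P'$ *has general zeros* if it has a common zero in $O\times O'$ for all nonempty open sets $O\subset P$ and $O'\subset P'$. Such a space has two supports, one in $P^*$ and one in $P'^*$.

**Lemma 6.** *Let $\beta$ be a space of bilinear forms on $P\times P'$ with $\dim\beta\le2$, whose nonzero members have rank at least two. If $\dim\beta=2$, assume that both supports have dimension at least three. Then $\beta$ has general zeros.*

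*Proof.* It suffices to find an irreducible set of zeros dominating both factors. If $\dim\beta\le1$, the whole zero set works.

Let $\dim\beta=2$. By (F1), $\beta(\ell,-)$ and $\beta(-,m)$ are two-dimensional for general $\ell$ and $m$. The zeros lying over general $\ell$ form an irreducible variety $\Gamma$ of codimension two. Let $Z$ be the closure of its image in $P'$, and let $s=\dim\beta(-,m)$ for general $m\in Z$. Counting dimensions gives $\operatorname{codim}Z\le2-s$, so we are done if $s=2$. The support hypothesis excludes $s=0$.

If $s=1$, then $Z$ is a hypersurface whose equation divides all $2\times2$ minors of the matrix of $\beta(-,m)$. If $Z$ is a quadric, these minors are proportional. Then the plane $\beta(-,m)$ is constant for general $m\in P'$, against the support hypothesis.

If $Z$ is a hyperplane, apply (F1) on $Z$. Either a nonzero member of $\beta$ has rank one, or $\beta(-,m)$ is a fixed line for general $m\in Z$. The first is excluded by hypothesis, and the second is impossible because $\Gamma$ dominates $P$. ∎

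**Lemma 7.** *Let $N\subset S^2Y$.*

* *(a) Suppose $0\neq x^2\in N$, $\dim N\le3$, and $\dim\operatorname{supp}N'>\dim N'$ whenever $kx^2\subsetneq N'\subset N$. Then $N$ has general zeros on $Y^*\times x^\perp$.*
* *(b) If $\dim N\le2$, then $N$ has general zeros on $P\times P'$ for some subspaces $P,P'\subset Y^*$ of codimension at most one.*

*Proof.* (a) Apply Lemma 6 to $N/kx^2$. The condition on ranks and the condition on the support in $Y/kx$ follow directly from the hypothesis. It remains to show, when $\dim N=3$, that the span $Y'$ of $N(x^\perp)$ has dimension at least three. Suppose it does not.

If $x\notin Y'$, choose $r\in Y'^\perp$ with $x(r)\ne0$. Then $N(r)\subset kx$, so $\operatorname{supp}N\subset Y'+kx$ has dimension at most three. If $x\in Y'$, then $N$ modulo $x$ lies in $S^2(Y'/kx)$, so $N$ contains a pencil $\langle x^2,xy\rangle$. Both contradict the hypothesis.

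(b) A pencil with two-dimensional support contains a square. So if $N$ contains no square, Lemma 6 applies on $Y^*\times Y^*$.

If $x^2\in N$, then either (a) applies or $N$ is $\langle x^2,y^2\rangle$ or $\langle x^2,xy\rangle$. These two pencils vanish identically on $y^\perp\times x^\perp$ and $x^\perp\times x^\perp$, respectively. ∎

## 5. The main reduction

**Proposition 8.** *Let $R$ be concise with $c=4$ and $n\ge5$. If no proper subspace of $V$ is reducing, then $R\cong B_1$ or $R\cong B_2$.*

We assume these hypotheses throughout this section. In particular, $\mu_X$ is not injective for any $X\ne V$.

### Step 1. Every net in $W$ has support of dimension at least $n-1$

Choose a net whose support $X$ has the least possible dimension, and suppose $\dim X\le n-2$. Then $\mu_X$ is a column whose entries span a space $Y$ of dimension $n-\dim X\ge2$. By Lemma 3(b), $S^2Y\subset W$. Hence $\dim Y=2$ and $S^2Y$ is a net. Minimality gives $\dim X=2$, so $n=4$, a contradiction.

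### Step 2. If some linear form has rank one, then $R\cong B_1$ or $B_2$

Let $r\in R_1$ satisfy $W(r)=kx\neq0$. Put $V_0=r^\perp$ and $N=W_{V_0}$. By Step 1, $N$ is a net with support $V_0$. Since $\mu_{V_0}=(x)$, Lemma 3(b) gives $x^2\in W$.

If some pencil in $W$ containing $x^2$ has two-dimensional support, let $X$ be that support. Otherwise let $X=kx$. Then $R_X$ is isomorphic to $k[s,t]/(st)$, $k[s,t]/(s^2)$ or $k[t]$, and so has zero socle.

We claim that $r\in X^\perp$. If not, the image of $r$ in $R_X$ generates an infinite-dimensional ideal. Since $x^\perp r=0$ and $R/(x^\perp)=k[t]$, it follows that $(r)\cong k[t](-1)$. Then $K((r))$ is the complex
$$\cdots\xrightarrow{x}U\xrightarrow{x}U .$$
It is exact in degrees at least two, because $U$ is free over $k[x]/(x^2)$. So $V_0$ is reducing, a contradiction.

Put $\mu=\mu_X$. Its entries lie in $V_0$, since $w(r',r)=0$ for all $w\in W$ and $r'\in X^\perp$. Unless stated otherwise, we apply Lemma 3(c) with $Y=V_0$, and take the annihilators involved inside $V_0^*$.

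**Case 2a: $X=\langle x,y\rangle$ has dimension two.** We show that $\mu$ is injective, which is a contradiction.

Index the columns by $w_1\notin N$ and $w_2\in N$, so that the row of $r$ is $(x,0)$. There are $n-2\ge3$ independent rows. By (1) and Step 1,
$$\text{the entries of every nonzero combination of the columns span at least two dimensions.}\tag{7}$$

Suppose first that $\operatorname{rank}\mu(m)\le1$ for all $m\in x^\perp$. By (F1) and (7), after row operations all rows but one vanish modulo $x$. So we may take the rows to be $(x,0)$, $(0,x)$, $(a,b)$. By (7), $x,a,b$ are independent, and Lemma 4 applies by Step 1.

We may therefore assume $\operatorname{rank}\mu(m)=2$ for general $m\in x^\perp$.

*Suppose $W_X=\langle x^2,y^2\rangle$.* The row $(x,0)$ and (7) show that $\operatorname{rank}\mu(\ell)=2$ for general $\ell\in y^\perp$. On $y^\perp\times x^\perp$ the only equation imposed by $N$ is $w_2=0$. By Lemmas 6 and 3(c), it suffices to show that $w_2$ has rank at least two there.

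Suppose instead that $w_2(\ell,m)=d(\ell)a(m)$ on $y^\perp\times x^\perp$. By symmetry of $w_2$, the restrictions of $d$ and $a$ to $X^\perp$ are linearly dependent. For $r'$ in their common kernel, $w_2(r')$ vanishes on both $x^\perp$ and $y^\perp$, so it is zero. This contradicts (7).

*Suppose $W_X=\langle x^2,xy\rangle$.* If $w_2$ has rank at least two on $x^\perp\times x^\perp$, Lemmas 6 and 3(c) apply.

Otherwise $w_2=z^2+2xv$, and $x,y,z,v$ form a basis of $V_0$ by Step 1. In a suitable basis of $X^\perp$ the rows of $\mu$ are
$$(x,0),\qquad(a',z),\qquad(a,x).$$
By symmetry of $w_1$, the $v$-coefficient of $a'$ equals the $z$-coefficient of $a$.

* If $a\in X$, all entries lie in $Y=\langle x,y,z\rangle$, and $W_Y=W_X$ by Step 1. Apply Lemma 3(c) to this $Y$, with $\ell=m$ general in $x^\perp$.
* If $a\notin X$, then $\mu$ has rank two at a general point of $X^\perp$, hence also at a general point of $V_0^*$. On $V_0^*\times X^\perp$ the space $W_X$ vanishes and $w_2$ has rank two. Apply Lemmas 6 and 3(c).

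**Case 2b: $X=kx$.** The image $\overline W$ of $W$ in $S^2(V/kx)$ is a net, and $\operatorname{rank}\mu(m)=\dim\overline W(m)$ for $m\in x^\perp$.

By Step 1 and the choice of $X$, Lemma 7(a) applies to $N$. If $\mu$ had rank three at a general point of $x^\perp$, it would also have rank three at a general point of $V_0^*$. It would then be injective by Lemma 3(c).

Hence $\dim\overline W(m)\le2$ for general $m\in x^\perp$. By Lemma 5, every general $m$ is killed by a nonzero square in $\overline W$. So $\overline W$ contains infinitely many pairwise nonproportional squares. The span of the squares of three independent linear forms contains no further square. Therefore $\overline W=\langle y^2,yz,z^2\rangle$, and
$$W=\langle x^2,\ xu_1+y^2,\ xu_2+2yz,\ xu_3+z^2\rangle$$
for some $u_i\in V$. Put $Y=\langle x,y,z\rangle$. The $u_i$ span $V/Y$, so $n$ is $5$ or $6$.

If $n=6$, a kernel vector $(e_1,e_2,e_3)$ of $\mu$ satisfies
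$$xe_1=xe_2=xe_3=0,\qquad ye_1+ze_2=0,\qquad ye_2+ze_3=0.$$
By Lemma 4 it is zero, a contradiction.

If $n=5$, then $W_Y$ is a pencil, and its support is $Y$ by the choice of $X$. Using (6) and choosing the two remaining coordinates suitably, $W$ becomes one of
$$\begin{aligned}W_1&=\langle x^2,\ y^2+2xu,\ 2yz,\ z^2+2xv\rangle,\\ W_2&=\langle x^2,\ y^2+2xz,\ 2yz+2xu,\ z^2+2xv\rangle.\end{aligned}\tag{8}$$
These are the spaces attached to $B_1$ and $B_2$, where the same letters denote the dual basis. This completes Step 2.

**From now on assume that every nonzero linear form has rank at least two.** Equivalently, every net in $W$ has support $V$. We derive a contradiction.

### Step 3. Every pencil in $W$ has support of dimension at least $n-1$

Suppose a pencil has support $X$ with $\dim X\le n-2$. Then $\mu_X$ has two columns. Let $\nu$ be a $2\times2$ submatrix.

Since every nonzero $r\in X^\perp$ has rank two, no row and column operations produce a zero entry in $\nu$. It follows that $\det\nu$ vanishes on no hyperplane. Indeed, (F1) would otherwise give, after such operations, a row or column consisting of multiples of one linear form, and hence a zero entry.

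The entries of $\nu$ span a space $Y$ with $\dim Y\le4<n$, so $\dim W_Y\le2$. By Lemmas 7(b) and 3(c), $\nu$ is injective. So $\mu_X$ is injective, a contradiction.

### Step 4. $R$ is Artinian

Suppose $0\ne x^2\in W$. By Step 3, every $w\in W\setminus kx^2$ has rank at least two modulo $x$. So the image $\overline W\subset S^2(V/kx)$ is a net without squares. It has full support, because any $r\in x^\perp$ killed by $\overline W$ satisfies $W(r)\subset kx$.

By Theorem 0, the algebra attached to $\overline W$ is Koszul and vanishes in degree three. Exactness of its complex $K$ says that $\mu_{kx}$ is injective on the module $U/(x)$. Lemma 2 gives a contradiction.

### Step 5. There are $x,y\in V$ with $W\subset xV+yV$

Let $D\subset\mathbb P(W)=\mathbb P^3$ be the set of quadrics of rank two. It is closed by Step 4. By Step 3, the supports of two distinct points of $D$ meet only in zero, so all other members of their pencil have rank four. Thus **no three points of $D$ are collinear**. Every surface in $\mathbb P^3$ contains three collinear points, so $\dim D\le1$.

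A general $\ell\in R_1$ has rank four. Otherwise, by Lemma 5, it would lie in the kernel of a member of $D$. But these kernels sweep out a set of dimension at most $n-1$.

The pairs $(\ell,m)$ with $\ell$ of rank four and $\ell m=0$ form an irreducible variety of dimension $2n-4$. Let $Z\subset R_1$ be the closure of its second projection. Then $Z\ne0$, as $n>4$.

If a general $m\in Z$ had rank at least three, $\mu_0$ would be injective by Lemma 3(d). So a general $m\in Z$ has rank two. Counting dimensions gives $\operatorname{codim}Z\le2$.

**Case 5a: $m^2=0$ for all $m\in Z$.** Then all quadrics in $W$ vanish on $Z$. By Castelnuovo's bound, an irreducible nondegenerate projective variety of codimension at most two lies on at most three independent quadrics. So $Z$ does not span $R_1$.

If $Z$ spans a hyperplane $x^\perp$, it lies on at most one quadric of that hyperplane. Then $\dim(W\cap xV)\ge3$, which gives a pencil with support of dimension at most three, against Step 3. So $Z$ is a linear space of codimension two, and the claim follows.

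**Case 5b: $m^2\ne0$ for general $m\in Z$.** Let $T$ be the tangent space of $Z$ at such an $m$. Put
$$N=\{w\in W:w(m)=0\},\qquad kh=W(m)\cap m^\perp .$$
Here $N$ is a pencil and $kh$ is a line. By (F2) and symmetry, $w(T)\subset kh$ for all $w\in N$.

Suppose $h$ does not vanish on $T$. Then symmetry forces $N$ to kill $T\cap h^\perp$. So $\dim\operatorname{supp}N\le3$, against Step 3.

Hence $T\subset h^\perp$, with codimension at most one. The restrictions to $h^\perp$ of the members of $N$ kill $T$, so $N\subset hV+kz^2$ for some $z\in V$. Thus $h$ is a factor of a member of $D$, and $\dim\operatorname{supp}N\le4$. By Step 3, $n=5$.

Now a general $\ell$ determines $m$, and hence $h$, up to scalars. Also $h(\ell)=0$, since $h\in W(m)$ and $\ell m=0$. Let $H\subset\mathbb P(V)$ be the closure of the image of the rational map $[\ell]\mapsto[h]$. It is not a point, and $\dim D\le1$, so $H$ is an irreducible curve.

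The incidence variety
$$\{([\ell],[h])\in\mathbb P^4\times H:\ h(\ell)=0\}$$
is irreducible of dimension four, so the graph of our rational map is dense in it. Thus a general hyperplane meets $H$ in exactly one point, and $H$ is a line $\mathbb P\langle x,y\rangle$.

It follows that $W'=W\cap(xV+yV)$ contains infinitely many members of $D$, and hence an irreducible curve in $D$. Suppose $W'\ne W$. This curve is then a plane curve without three collinear points, so it is a smooth conic. Parametrize it as $w_0+tw_1+t^2w_2$, and let $X_i=\operatorname{supp}w_i$ for $i=0,2$.

By (F2) at $t=0$ and $t=\infty$, we have $w_1\in X_0V\cap X_2V$. This intersection equals $X_0X_2$, since $X_0\cap X_2=0$. So the net $\langle w_0,w_1,w_2\rangle$ has four-dimensional support, a contradiction. Hence $W'=W$.

### Step 6. Conclusion

Let $X=\langle x,y\rangle$ be as in Step 5, so that $(X^\perp)^2=0$ in $R$. By Step 3, $\dim W_X\le1$.

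Suppose $W_X=0$. Then $R_2=X^\perp R_1$. Complete a basis of $X^\perp$ by $t_1,t_2$, and choose a term order refining the degree in $t_1,t_2$. The initial ideal of the defining ideal contains $(t_1,t_2)^2+(X^\perp)^2$, and this quadratic monomial ideal contains every cubic monomial. So $R$ has a quadratic Gröbner basis and is Koszul. Then the subspace $0$ is reducing, a contradiction.

Suppose $\dim W_X=1$. Then $\mu_X$ has three columns and entries in $X$. Every nonzero $r\in X^\perp$ has $W(r)=X$, because its rank is at least two. So for each nonzero $\ell\in X^*$, the $n-2\ge3$ rows of $\mu_X(\ell)$ are independent. Choose nonzero $\ell,m\in X^*$ with $W_X(\ell,m)=0$. Lemma 3(c) shows that $\mu_X$ is injective, a contradiction.

This proves Proposition 8. ∎

## 6. Proof of Theorem A

**Necessity.** Suppose $R$ is non-Koszul and is not isomorphic to $B_1$ or $B_2$. By Proposition 8 and Lemma 1, some $R_X$ with $X\ne V$ is non-Koszul. Since $R$ is concise, $\dim W_X\le3$. By Theorem 0, $R_X$ has an exceptional linear quotient, and so does $R$.

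**Algebras of type (a) are non-Koszul.** Let $R_X$ be exceptional, so that $W_X$ is a net with three-dimensional support $X$. Then $\mu_X$ is a column whose entries span a space $Y$ of dimension $n-3\ge2$.

Suppose $S^2Y\subset W$. Then $\dim Y=2$, and $S^2Y\cap W_X$ contains a pencil. This forces $Y\subset X$ and $W_X=S^2Y$, against $\operatorname{supp}W_X=X$.

So $\mu_X$ is injective by Lemma 3(b). By Lemma 1, $R$ is non-Koszul and has the stated Hilbert function. Adding to $W_X$ a nondegenerate quadric in $n-3$ new variables gives an example for every $n\ge5$.

**The algebras $B_1$ and $B_2$ are non-Koszul.** Take $X=kx$, so that $R_X=k[x]$ and $J_X=(y,z,u,v)$. The defining equations give $(J_X)_3=0$, so the Hilbert function is $1,5,4,1,1,\dots$.

Since $U$ is free over $k[x]/(x^2)$, we have $H_1K(R_X)=0$. By (2), $H_2K(R)$ maps onto $\ker\mu_X$. It therefore suffices to exhibit a nonzero kernel vector. We order the columns as in (8).

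For $B_1$, the relations of $U$ are
$$x^2,\qquad y^2+xu+ux,\qquad yz+zy,\qquad z^2+xv+vx .$$
Since $x^2=0$, the element $x$ commutes with every $xa+ax$. So it commutes with $y^2$ and $z^2$. Using also $yz=-zy$, we get
$$\begin{pmatrix}y&z&0\\0&y&z\\x&0&0\\0&0&x\end{pmatrix}\begin{pmatrix}z^2x\\-zyx\\-y^2x\end{pmatrix}=0 .$$

For $B_2$, the relations of $U$ are
$$x^2,\qquad y^2+xz+zx,\qquad yz+zy+xu+ux,\qquad z^2+xv+vx .$$
Now $x$ commutes with $y^2$, $yz+zy$ and $z^2$. Consequently $-xyzx=xzyx$, and $z$ commutes with $y^2=-(xz+zx)$. Hence
$$\begin{pmatrix}y&z&0\\x&y&z\\0&x&0\\0&0&x\end{pmatrix}\begin{pmatrix}-yzx\\y^2x\\xyx\end{pmatrix}=0 .$$
Here the second row gives $(xz+y^2+zx)yx=0$.

In both cases $y^2,z^2\notin W$. By Lemma 3(b), left multiplication by $y$ and by $z$ is injective, so both vectors are nonzero.

**The remaining claims.** In each space (8), $x^2$ is the only square up to scalars. So $Y=\langle x,y,z\rangle$, the preimage of the support of $W$ modulo $x$, is intrinsic. The pencil $W_Y$ contains a quadric of rank two for $B_1$ but not for $B_2$. Hence $B_1\not\cong B_2$.

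Finally, suppose a proper linear quotient of $B_i$ is non-Koszul. By Theorem 0, $W$ then contains the net of an exceptional algebra, and this net has three-dimensional support. It contains $x^2$, because exceptional algebras are not Artinian. Modulo $x$ it is a pencil in $y,z$, so its support is $Y$. This is impossible, since $\dim W_Y=2$. ∎

## References

[AH] T. Ananyan, M. Hochster, *Small subalgebras of polynomial rings and Stillman's conjecture*, J. Amer. Math. Soc. 33 (2020).

[AL] M. Aubry, J.-M. Lemaire, *Zero divisors in enveloping algebras of graded Lie algebras*, J. Pure Appl. Algebra 38 (1985).

[AS] R. Ahangari Maleki, L. M. Şega, *The absolutely Koszul and Backelin–Roos properties for spaces of quadrics of small codimension*, arXiv:1810.05813.

[B] J. Backelin, *A distributiveness property of augmented algebras and some related homological results*, Ph.D. thesis, Stockholm, 1982.

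[BF] J. Backelin, R. Fröberg, *Poincaré series of short Artinian rings*, J. Algebra 96 (1985).

[C1] A. Conca, *Gröbner bases for spaces of quadrics of low codimension*, Adv. Appl. Math. 24 (2000).

[C2] A. Conca, *Gröbner bases for spaces of quadrics of codimension 3*, J. Pure Appl. Algebra 213 (2009); arXiv:0709.3917.

[D] A. D'Alì, *The Koszul property for spaces of quadrics of codimension three*, arXiv:1605.09145.

[MM] J. Milnor, J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[Mo] J. D. Moore, *Submanifolds of constant positive curvature I*, Duke Math. J. 44 (1977).

[PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, University Lecture Series 37, Amer. Math. Soc., 2005.

[R] J.-E. Roos, *A computer-aided study of the graded Lie algebra of a local commutative noetherian ring*, J. Pure Appl. Algebra 91 (1994).

[Z] J. J. Zhang, *Quadratic algebras with few relations*, Glasgow Math. J. 39 (1997).
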